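\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipos}[teor]{Hypotheses}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pu}{{\cdot}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\wit}{\widetilde}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\pe}[2]{\langle #1,#2\rangle}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Averaging with state-dependent delay]
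{Averaging and exponential stability for almost periodic equations
with state-dependent delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bogolyubov's second theorem states that a hyperbolic equilibrium of an
averaged equation gives rise to a unique nearby almost periodic solution of the
rapidly oscillating equation, with the same stability. It is shown that
existence, uniqueness and inheritance of stability can all fail when the delay
depends on the state, and a theorem which replaces the classical one is proved.
For all periodic equations and a large class of almost periodic ones, the
solutions near the equilibrium and their upper Lyapunov exponents are governed
by an explicit corrected equation, which is nonlinear and depends on the way
in which the frequency tends to infinity. As a consequence, a sinusoidal input
can stabilize an unstable equilibrium, and any finite-dimensional flow is
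approximated by equations whose average is $\dot y=-y$. Under a nondegeneracy
condition, the classical theorem holds for all additive inputs if and only if
the derivative of the delay is a Rajchman measure. For pointwise dependence of
the delay on the state, it nevertheless holds for a generic almost periodic
input over any aperiodic base.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Differential equations with state-dependent delay (SDDEs) have by now a well
developed qualitative theory: see Hartung {\em et al.}~\cite{hkww},
Walther~\cite{walt}, He and de la Llave~\cite{hell}, and their references.
In the nonautonomous case, Maroto, N\'u\~nez and Obaya~\cite{mano} proved that
a compact invariant set is exponentially stable exactly when its upper
Lyapunov exponent is negative, and obtained from this condition exponentially
stable almost periodic solutions. To apply their criterion one has to find the
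invariant set and the sign of its exponent. For ordinary differential
equations, a standard tool for both tasks is the method of averaging. This
paper studies what becomes of that method when the delay depends on the state.
\par
We consider the equation
\begin{equation}\label{1.eq}
 \dot y(t)=F\big(t/\ep,\,y(t),\,y(t-\tau(t/\ep,y_t))\big),
\end{equation}
where $\ep>0$ is small, $y_t(s)=y(t+s)$ for $s\in[-r,0]$, and $F$ and $\tau$
are almost periodic in the first argument and continuously differentiable in
the others. The {\em averaged equation\/} is obtained by taking the mean of the
right-hand side with respect to $t/\ep$. Suppose that it has a hyperbolic
equilibrium. For ordinary equations, Bogolyubov's second theorem~\cite{bomi}
then provides a unique nearby almost periodic solution, with the same stability
as the equilibrium. Hale~\cite{hale} extended the theorem to delays of order
$\ep$, and Hale and Verduyn Lunel~\cite{havl1} to delays of order one when the
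right-hand side is smooth on the space of continuous functions. See also
Lehman and Weibel~\cite{lewe}, and Lehman {\em et al.}~\cite{lbvv} for its use
in vibrational control. SDDEs do not have that smoothness. The approximation
of solutions on bounded intervals needs much less regularity: see Lakrib and
Sari~\cite{lasa} and, for periodic equations with state-dependent delay,
Mesquita {\em et al.}~\cite{meor}. We do not know of a previous proof or
disproof of the second theorem for \eqref{1.eq}.
\par
The theorem turns out to be false, for the following reason. The variational
equation of \eqref{1.eq} has a term containing $\dot y(t-\tau)$. This term
vanishes at an equilibrium, so the averaged equation does not see it. But a
solution of size $\ep$ has a derivative of size one, and the phase
$(t-\tau)/\ep$ of that derivative changes by an amount of order one when the
state changes by $\ep$. For example, the average of
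\begin{equation}\label{1.ex}
 \dot y(t)=-y(t-1-y(t))+a\cos(t/\ep)
\end{equation}
has an exponentially stable equilibrium at the origin. We will see, however,
that $z(t)=y(t)/\ep-a\sin(t/\ep)$ obeys in the limit the equation
\begin{equation}\label{1.exlim}
 \dot z(t)=-z(t-1)+aJ_1(a)\sin(z(t)+\theta),
\end{equation}
where $J_1$ is the Bessel function and $\theta$ is the limit of $1/\ep$ modulo
$2\pi$. For $a=2$ the number of small solutions of \eqref{1.ex} with period
$2\pi\ep$ takes the values one and three infinitely often as $\ep\to0$.
\par
We describe now the contents of the paper. Section~\ref{sec2} collects the
estimates for linear equations that will be needed. Section~\ref{sec3} places
\eqref{1.eq} in the skew-product setting of \cite{mano}, isolates the term just
mentioned, and proves a criterion which yields almost periodic solutions
together with their upper Lyapunov exponents.
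\par
Section~\ref{sec4} contains the main result, Theorem~\ref{4.teo}. It applies
to every periodic equation, and to the almost periodic ones for which, at the
equilibrium, the delay is constant and the vector field has a bounded
primitive. An explicit autonomous {\em corrected equation\/} describes the
dynamics at the scale $\ep$. Its hyperbolic equilibria produce almost periodic
solutions, and its characteristic roots give the limits of their exponents.
Two applications follow. Any scalar autonomous equation whose delay depends
nondegenerately on the present state acquires, under a suitable sinusoidal
input, as many exponentially stable periodic solutions as we wish near any
equilibrium, however unstable. And a periodic input, chosen without measuring
the state, can play the role of an arbitrary nonlinear feedback.
\par
Section~\ref{sec5} identifies cases in which the classical statement
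survives. Under a nondegeneracy condition, it holds for all additive inputs if
and only if the Fourier transform of the derivative of the delay vanishes at
infinity. This excludes delays which depend on the state at a single instant.
For those, the statement fails for some sinusoids but holds for a generic almost
periodic input over any aperiodic base.
\par
Section~\ref{sec6} shows how far the failure goes. Equations \eqref{1.eq}
whose average is exactly $\dot y=-y$ approximate any finite-dimensional flow,
for all small $\ep$. There is also an equation whose average is linear and
exponentially stable and which, for a sequence $\ep\to0$, has no almost
periodic solution at all.
\par
The mechanism has a physical counterpart in optical binding, where particles
driven by a common wave settle at separations spaced by about one wavelength:
see Burns {\em et al.}~\cite{bufg}. Multistability described by Bessel
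functions has also been found by L\'opez and Valani~\cite{lova}, through formal
averaging of an autonomous oscillator with state-dependent delay. Our results
show that stability arguments based on averaging, such as those of vibrational
control, need an additional hypothesis when the delay depends on the state.

\section{Some preliminary estimates}\label{sec2}
We fix $r>0$, write $C=C([-r,0],\R^n)$ with the supremum norm, and identify
vectors with constant functions. For an interval $I$ we put $I_r=I+[-r,0]$ and
$\n{v}_{W(I)}=\max\{\sup_I|v|,\operatorname{ess\,sup}_I|\dot v|\}$. The space
of Lipschitz functions on $[-r,0]$ with this norm is denoted by $W$. The size
of an oscillating function $q$, with values in a Banach space, is measured by
\[
 \n{q}_{*,I}:=\sup\Big\{\Big\|\int_a^b q(t)\,dt\Big\|\;:\;
 a,b\in I,\ 0\le b-a\le1\Big\}.
\]
The interval is omitted when it is the whole domain. Inside these norms, $t$
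always denotes the variable.
\par
The base is a minimal almost periodic flow. That is, $\W$ is a compact metric
abelian group with normalized Haar measure $m$, and $\w\pu t=\w+\iota(t)$ for a
continuous homomorphism $\iota\colon\R\to\W$ with dense range. Hulls of almost
periodic functions are of this type; see \cite{fink} for the classical facts on
these functions used below. The base is {\em periodic\/} if $\W=\R/P\Z$ and
$\w\pu t=\w+t$, and {\em aperiodic\/} if $\iota$ is injective. Each character
$\chi$ of $\W$ has a frequency $\nu_\chi$, given by
$\chi(\w\pu t)=e^{i\nu_\chi t}\chi(\w)$. In the aperiodic case these
frequencies are dense in $\R$. For a given $\ep>0$ we abbreviate
\[
 \w^t:=\w\pu(t/\ep).
\]
If $X$ is a Banach space, the uniform existence of mean values gives
\begin{equation}\label{2.mean}
 \lim_{\ep\to0}\Big\|\psi(\w^t)-\int_\W\psi\,dm\Big\|_*=0,
\end{equation}
uniformly for $\w\in\W$ and for $\psi$ in a compact subset of $C(\W,X)$.

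\begin{lema}\label{2.lem1}
{\rm(i)} If $\Gamma\colon I\to\Lin(C,\R^n)$ is continuous and $v$ is Lipschitz
on $I_r$, then $\n{\Gamma(t)v_t}_{*,I}\le2\,\n{\Gamma}_{*,I}\,\n{v}_{W(I_r)}$.
\par
{\rm(ii)} Let $\mathcal B$ be the closed ball of radius $R$ of $W$, with the
metric of $C$. Let $\Psi_k\colon\R\times\mathcal B\to\R^n$ be continuous, with
a modulus of continuity in the second argument independent of $k$ and $t$. If
$\n{\Psi_k(t,\phi)}_*\to0$ for each $\phi\in\mathcal B$, then
$\n{\Psi_k(t,v_t)}_{*,I}\to0$ uniformly for all $I$ and all $v$ with
$\n{v}_{W(I_r)}\le R$.
\end{lema}
\begin{proof}
The map $t\mapsto v_t\in C$ is bounded by $\n{v}_{W(I_r)}$ and Lipschitz with
the same constant, so (i) follows by Riemann--Stieltjes integration by parts.
For (ii), take a finite $(1/N)$-net of the compact set $\mathcal B$, divide
$[a,b]$ into $N$ equal pieces, and replace $v_t$ on each piece by an element of
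the net at distance at most $(R+1)/N$. The error is uniformly small for large
$N$, and for fixed $N$ the resulting integrals tend to zero uniformly.
\end{proof}

Let $L\in\Lin(C,\R^n)$. By the {\em roots\/} of $L$ we mean the characteristic
roots of $\dot x=Lx_t$, and $\lambda(L)$ is the largest of their real parts.
We use the spectral decomposition of the solution semigroup, as described
in~\cite{havl2}. The operator $L$ is {\em hyperbolic\/} if it has no root on
the imaginary axis. We call it {\em noncritical\/} if either it is hyperbolic,
or the base is periodic and $0$ is not a root. In the first case $\mX$ denotes
the space of bounded continuous maps $\R\to\R^n$. Otherwise it denotes the
space of continuous $P\ep$-periodic maps.

\begin{lema}\label{2.lem2}
Let $L$ be noncritical. There is $K_0$ such that, for small $\ep$ and every
$q\in\mX$, the equation $\dot x=Lx_t+q$ has a unique solution $\mG q\in\mX$,
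and $\n{\mG q}_\infty\le K_0\n{q}_*$. The operator $\mG$ preserves the class of
functions $t\mapsto\psi(\w^t)$ with $\psi\in C(\W,\R^n)$.
\end{lema}
\begin{proof}
In the hyperbolic case, the exponential dichotomy shows that $\mG$ exists and
is bounded for the supremum norm. In the periodic case, the means $\bar x$ and
$\bar q$ satisfy $L\bar x=-\bar q$, and
$\n{x-\bar x}_\infty\le P\ep\,(\n{L}\n{x}_\infty+\n{q}_\infty)$. Since $L$ is
invertible on constants, $\n{x}_\infty$ is bounded by a fixed multiple of
$\n{q}_\infty$ for small $\ep$, and the Fredholm alternative gives existence.
\par
Now put $q_1(t)=\int_{t-1}^tq$ and $w(t)=\int_0^1\big(\int_{t-u}^tq\big)\,du$.
Both belong to $\mX$ and are bounded by $\n{q}_*$, and $\dot w=q-q_1$. Hence
$\mG q=w+\mG(Lw_t+q_1)$, which proves the estimate. Finally, $\mG$ maps an
exponential $ve^{i\nu t}$ to one with the same frequency, and the characters
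span a dense subspace of $C(\W)$.
\end{proof}

\begin{lema}\label{2.lem3}
Given $L\in\Lin(C,\R^n)$ and $M,\gamma>0$, there exist $\eta>0$ and
$\phi^*\in W$ with the following property. Let $v$ be locally Lipschitz on
$[-r,\infty)$ and satisfy
\[
 |\dot v(t)|\le M\n{v_t}_C\ \text{ for a.e. }t\ge0,\qquad
 \n{\dot v(t)-Lv_t}_{*,I}\le\eta\,\n{v}_{W(I_r)}
\]
for every compact interval $I\subset[0,\infty)$. Then
$\limsup_{t\to\infty}t^{-1}\ln\n{v_t}_W$ is at most $\lambda(L)+\gamma$. It is
at least $\lambda(L)-\gamma$ if $v_0$ is a nonzero multiple of $\phi^*$.
\end{lema}
\begin{proof}
Write $\lambda=\lambda(L)$. Decreasing $\gamma$, we assume that no root has
real part in $[\lambda-2\gamma,\lambda)$. Let $\Pi_+$ be the spectral
projection for the roots of real part $\lambda$, and $\Pi_-=\mathrm{Id}-\Pi_+$.
Fix $T\ge r$ so large that the time-$T$ solution operator $U$ and the numbers
$\beta_\pm=e^{(\lambda\pm\gamma)T}$ satisfy, in the norm of $C$,
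\[
 \n{U}\le\tfrac12\beta_+,\qquad
 \n{U\Pi_+\phi}\ge2\beta_-\n{\Pi_+\phi},\qquad
 \n{U\Pi_-\phi}\le\tfrac12\beta_-\n{\Pi_-\phi}.
\]
Put $\phi_j=v_{jT}$ and $M_1=(1+M)e^{MT}$. By the first hypothesis and the
Gronwall lemma, $\n{v_t}_W\le M_1\n{\phi_j}_W$ for $t\in[jT,(j+1)T]$, and the
first of the following inequalities holds. The other one follows from the
second hypothesis and the Gronwall lemma, with $M_2=(T+1)M_1e^{\n{L}T}$:
\begin{equation}\label{2.step}
 \n{\phi_{j+1}}_W\le M_1\n{\phi_j}_C,\qquad
 \n{\phi_{j+1}-U\phi_j}_C\le M_2\,\eta\,\n{\phi_j}_W.
\end{equation}
For small $\eta$ we obtain
$\n{\phi_{j+1}}_C\le\frac12\beta_+\n{\phi_j}_C+\frac12\beta_+^2\n{\phi_{j-1}}_C$.
Thus $\n{\phi_j}_W=O(\beta_+^j)$, which gives the upper bound.
\par
Take $\phi^*\ne0$ in the range of $\Pi_+$, and $M_3\ge2M_1/\beta_-$ so large
that $\phi^*$ belongs to the cone
\[
 \{\phi\in W\,:\;\n{\Pi_-\phi}_C\le\n{\Pi_+\phi}_C,\ \
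 \n{\phi}_W\le M_3\n{\Pi_+\phi}_C\}.
\]
Assume also that $\n{\Pi_\pm}M_2M_3\,\eta\le\beta_-/2$. If $\phi_j$ is in the
cone, \eqref{2.step} yields
\[
 \n{\Pi_+\phi_{j+1}}_C\ge\beta_-\n{\Pi_+\phi_j}_C\ge\n{\Pi_-\phi_{j+1}}_C,
 \qquad \n{\phi_{j+1}}_W\le2M_1\n{\Pi_+\phi_j}_C.
\]
So $\phi_{j+1}$ is in the cone, and the lower bound follows by induction.
\end{proof}

\section{Rapidly oscillating FDEs with state-dependent delay}\label{sec3}
We work with the family of equations
\begin{equation}\label{3.eq}
 \dot y(t)=\mF_y(t):=F\big(\w^t,y(t),y(t-\tau(\w^t,y_t))\big),\qquad\w\in\W,
\end{equation}
under the following conditions, which are in force in the rest of the paper.
\begin{itemize}
\item[H1] $F\colon\W\times\R^n\times\R^n\to\R^n$ and its partial derivatives
$D_2F$ and $D_3F$ are continuous.
\item[H2] $\tau\colon\W\times C\to[0,r]$ and its Fr\'echet derivative
$D_2\tau\colon\W\times C\to\Lin(C,\R)$ are continuous, and $D_2\tau$ is
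Lipschitz in its second argument on each compact set.
\item[H3] The origin is an equilibrium of the averaged equation:
$\int_\W F(\w,0,0)\,dm=0$.
\end{itemize}
We put
\begin{gather*}
 f(\w)=F(\w,0,0),\qquad A(\w)=D_2F(\w,0,0),\qquad B(\w)=D_3F(\w,0,0),\\
 \tau_0(\w)=\tau(\w,0),\qquad \ell(\w)=D_2\tau(\w,0).
\end{gather*}
The linearization of the averaged equation at the origin is given by
\[
 \bar L\phi=\int_\W\big(A(\w)\phi(0)+B(\w)\phi(-\tau_0(\w))\big)\,dm.
\]
There is $M\ge1$ such that
\begin{equation}\label{3.bound}
 |\mF_y(t)-f(\w^t)|\le M\n{y_t}_C\qquad\text{if }\n{y_t}_C\le1.
\end{equation}
Also, \eqref{2.mean} and Lemma~\ref{2.lem1}(ii) show that, uniformly in $\w$,
$I$ and $v$, as $\ep\to0$,
\begin{equation}\label{3.Lbar}
 \n{A(\w^t)v(t)+B(\w^t)v(t-\tau_0(\w^t))-\bar Lv_t}_{*,I}
 \le o(1)\,\n{v}_{W(I_r)}.
\end{equation}
\par
Each initial datum in $W$ determines a unique maximal solution, which is
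defined for all $t\ge0$ if it remains bounded \cite[Theorem~3.2]{mano}. The
variational equation along a $C^1$ solution $y$ is $\dot v=L_y(t)v_t$, where
\[
 L_y(t)\phi=D_2F\,\phi(0)+D_3F\,\big(\phi(-\tau)-\dot y(t-\tau)\,D_2\tau\,\phi\big),
\]
with $F$, $\tau$ and their derivatives evaluated as in \eqref{3.eq}.

\begin{defi}
A {\em response\/} is a map $\psi\in C(\W,\R^n)$ such that $y(t)=\psi(\w^t)$
solves \eqref{3.eq} for one $\w$, and hence, by density, for all. Its {\em upper
Lyapunov exponent\/} $\lambda_\psi$ is the supremum of
$\limsup_{t\to\infty}t^{-1}\ln\n{v_t}_W$ over all $\w\in\W$ and all solutions
of $\dot v=L_y(t)v_t$ with $0\ne v_0\in W$.
\end{defi}

A response provides almost periodic solutions, which are $P\ep$-periodic if the
base is periodic. Their segments form a compact invariant copy of the base in
$\W\times W$. By \cite[Theorem~5.2]{mano}, $\lambda_\psi<0$ if and only if
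$\psi$ is {\em exponentially stable\/}: there are $K,\beta,\delta>0$ such that,
for every $\w$, any solution $\wit y$ with $\n{\wit y_0-y_0}_W<\delta$ is
defined for $t\ge0$ and satisfies
$\n{\wit y_t-y_t}_W\le Ke^{-\beta t}\n{\wit y_0-y_0}_W$. We call $\psi$
{\em unstable\/} if none of the solutions $\psi(\w^t)$ is Lyapunov stable
in~$W$.
\par
Given $\ep$ and $\w$, a Lipschitz function $y$ on $I_r$ is
{\em $\delta$-admissible on $I$\/} if $|y(t)|\le\delta$ and
$|\dot y(t)-f(\w^t)|\le\delta$ almost everywhere on $I_r$. The term missed by
the averaged equation is
\[
 \Gamma_y(t)\phi:=B(\w^t)\,f\big(\w^{\,t-\tau(\w^t,y_t)}\big)\,\ell(\w^t)\phi,
 \qquad\phi\in C.
\]
Note that $\Gamma_y\colon I\to\Lin(C,\R^n)$ is continuous.

\begin{lema}\label{3.lem}
The constant $M$ can be enlarged so that the following holds. Given $\eta>0$,
let $\ep$ and $\delta$ be small enough. If $y$ and $\wit y$ are
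$\delta$-admissible on $I$ and $v=y-\wit y$, then
$|\mF_y(t)-\mF_{\wit y}(t)|\le M\n{v_t}_C$ on $I$, and
\[
 \Big\|\mF_y(t)-\mF_{\wit y}(t)-\bar Lv_t
 +\int_0^1\Gamma_{\wit y+\nu v}(t)v_t\,d\nu\Big\|_{*,I}\le\eta\,\n{v}_{W(I_r)}.
\]
If $y$ is also $C^1$, then for every Lipschitz $v$ we have
$|L_y(t)v_t|\le M\n{v_t}_C$ and
$\n{L_y(t)v_t-\bar Lv_t+\Gamma_y(t)v_t}_{*,I}\le\eta\,\n{v}_{W(I_r)}$.
\end{lema}
\begin{proof}
Here $o(1)$ refers to $\delta\to0$ and is uniform in all the other variables.
Since $\W$ is compact, $D_2\tau(\w,\phi)=\ell(\w)+o(1)$ for
$\n{\phi}_C\le\delta$. Fix $t\in I$ and put
$s_\nu=t-\tau(\w^t,\wit y_t+\nu v_t)$. Then
$ds_\nu/d\nu=-(\ell(\w^t)+o(1))v_t$, and so
\begin{align*}
 y(s_1)-\wit y(s_0)&=v(s_1)+\int_{s_0}^{s_1}f(\w^s)\,ds+O(\delta\n{v_t}_C)\\
 &=v(s_1)-\int_0^1f(\w^{s_\nu})\,d\nu\;\ell(\w^t)v_t+o(1)\n{v_t}_C.
\end{align*}
By H1,
\[
 \mF_y(t)-\mF_{\wit y}(t)=(A(\w^t)+o(1))\,v(t)
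 +(B(\w^t)+o(1))\,(y(s_1)-\wit y(s_0)).
\]
This proves the first bound. The second follows from \eqref{3.Lbar}, because
$v(s_1)=v(t-\tau_0(\w^t))+O(\delta\n{v_t}_W)$. The assertions on $L_y$ follow in
the same way from $\dot y(t-\tau)=f(\w^{t-\tau})+O(\delta)$.
\end{proof}

The next criterion will be used at the scale $\ep$ in Section~\ref{sec4} and
at a fixed scale in Section~\ref{sec5}.

\begin{prop}\label{3.prop}
Let $\Gamma^0\in\Lin(C,\R^n)$ be such that $L=\bar L-\Gamma^0$ is noncritical,
and let $\gamma>0$. There are $\eta,\delta_0,K>0$ with the following property.
Let $\ep,\delta\in(0,\delta_0]$, $\rho>0$ and $\psi_0\in C(\W,\R^n)$. Suppose
that, for every $\w$, the function $y^0(t)=\psi_0(\w^t)$ is $C^1$ and
\begin{itemize}
\item[(a)] $y^0$ is $\delta$-admissible on $\R$, and
$K(\n{\psi_0}_\infty+\rho)\le\delta$;
\item[(b)] $d:=K\n{\dot y^0-\mF_{y^0}}_*\le\rho/2$;
\item[(c)] $\n{\Gamma_y-\Gamma^0}_{*,I}\le\eta$ whenever $y$ is
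$\delta$-admissible on an interval $I$ and $|y-y^0|\le\rho$ on $I_r$.
\end{itemize}
Then there is exactly one response $\psi$ with
$\n{\psi-\psi_0}_\infty\le\rho$. It satisfies $\n{\psi-\psi_0}_\infty\le d$ and
$|\lambda_\psi-\lambda(L)|\le\gamma$, and it is unstable if
$\lambda(L)>\gamma$. If $L$ is hyperbolic, $\psi(\w^t)$ is the only solution on
$\R$ with $\n{y-y^0}_\infty\le\rho$.
\end{prop}
\begin{proof}
Let $\mY_I$ be the convex set of functions described in (c). Once $\eta$ is
chosen, we take $\delta_0\le1$ so small that Lemmas~\ref{2.lem2}
and~\ref{3.lem} apply. By (c) and Lemma~\ref{2.lem1}(i), for
$y,\wit y\in\mY_I$ and $v=y-\wit y$,
\begin{equation}\label{3.key}
 \n{\mF_y(t)-\mF_{\wit y}(t)-Lv_t}_{*,I}\le3\eta\,\n{v}_{W(I_r)}.
\end{equation}
Define $\mT y=\mG(\mF_y(t)-Ly_t)$ on $\mY=\mY_\R\cap\mX$. Its fixed points are
the solutions of \eqref{3.eq} in $\mY$. Lemma~\ref{2.lem2}, the equation
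satisfied by $\mG q$, the first bound of Lemma~\ref{3.lem} and \eqref{3.key}
give
\[
 \n{\mT y-\mT\wit y}_{W(\R)}\le K_1\n{v}_\infty,\qquad
 \n{\mT y-\mT\wit y}_\infty\le3K_0\eta\,\n{v}_{W(\R)},
\]
where $K_1$ depends only on $K_0$, $M$ and $\n{L}$. We choose $\eta$ so that
$6K_0K_1\eta\le1$ and Lemma~\ref{2.lem3} applies with $3\eta$. Then $\mT^2$
halves distances in the supremum norm wherever it is defined. We take
$K=\max\{2K_0(1+K_1),\,2M+4\n{L}\}$.
\par
If $y\in\mY$ and $x=\mT y$ satisfies $\n{x-y^0}_\infty\le\rho$, then $x\in\mY$.
Indeed, $\dot x-f(\w^t)=L(x-y)_t+\mF_y(t)-f(\w^t)$, so (a) and \eqref{3.bound}
show that $x$ is $(\delta/2)$-admissible. Put $y^{j+1}=\mT y^j$ and
$d_j=\n{y^{j+1}-y^j}_\infty$. Since $y^1-y^0=\mG(\mF_{y^0}-\dot y^0)$, we have
$d_0\le K_0d/K$. As long as the iterates remain in $\mY$, we have
$d_1\le K_1d_0$ and $d_j\le d_{j-2}/2$, whence
$\n{y^{j+1}-y^0}_\infty\le2(1+K_1)d_0\le d$. By induction all of them belong to
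$\mY$, and they converge in $W(\R)$ to a fixed point $\bar y$. The maps
$y\mapsto\mF_y(t)-Ly_t$ and $\mG$ preserve the closed class of functions
$\psi(\w^t)$, so $\bar y$ comes from a response. Any solution on $\R$ within
distance $\rho$ of $y^0$ is $(\delta/2)$-admissible, by (a) and
\eqref{3.bound}. If it lies in $\mX$, it is fixed by $\mT$ and hence equals
$\bar y$. This proves both uniqueness assertions.
\par
For every $\w$, estimate \eqref{3.key} also holds with $L_{\bar y}(t)v_t$ in
place of $\mF_y-\mF_{\wit y}$. So Lemma~\ref{2.lem3} applies to the solutions of
the variational equation, and $|\lambda_\psi-\lambda(L)|\le\gamma$. Finally,
suppose that $\bar y$ is Lyapunov stable. For small $\kappa>0$, the solution $y$
with initial datum $\bar y_0+\kappa\phi^*$ then belongs to $\mY_{[0,\infty)}$.
Lemma~\ref{2.lem3} applies to $y-\bar y$, which is bounded in $W$, and hence
$\lambda(L)\le\gamma$.
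\end{proof}

\section{Exponential stability and the corrected equation}\label{sec4}
In this section we assume, besides H1--H3, the following conditions.

\begin{hipos}\label{4.hipos}
There is $h\in C(\W,\R^n)$ with $(d/dt)\,h(\w\pu t)=f(\w\pu t)$. In addition,
either the base is periodic or $\tau_0$ is constant.
\end{hipos}

For a periodic base this is no restriction. In general $h$ exists if and only if
$t\mapsto f(\w\pu t)$ has a bounded primitive. This is the case for
trigonometric polynomials, and for $C^\infty$ functions on a torus with
Diophantine frequencies. We fix $h$ and change variables:
\begin{equation}\label{4.change}
 y(t)=\ep\,\big(h(\w^t)+z(t)\big).
\end{equation}
Let $H_\ep(\w)\in C$ be the function $s\mapsto h(\w\pu(s/\ep))$, and define
\[
 S_\ep(\w):=\w\pu\big(-\tau_0(\w)/\ep-\ell(\w)H_\ep(\w)\big).
\]
Up to a small error, this is the state of the base at the delayed time when
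$z=0$. Let $\mu_\ep$ be the image of $m$ under $\w\mapsto(\w,S_\ep(\w))$. Every
sequence $\ep\to0$ has a subsequence along which $\mu_\ep$ converges weakly to
a probability measure $\mu$ on $\W\times\W$. The {\em corrected equation\/}
associated with $\mu$ is
\begin{equation}\label{4.corr}
 \dot z(t)=R_\mu(z_t):=\bar Lz_t+\int_\W A\,h\,dm
 +\int_{\W\times\W}B(\w)\,h\big(\w'\pu(-\ell(\w)z_t)\big)\,d\mu(\w,\w').
\end{equation}
The functional $R_\mu$ is $C^1$ on $C$, with bounded derivative
\[
 DR_\mu(\phi)=\bar L-\int_{\W\times\W}
 B(\w)\,f\big(\w'\pu(-\ell(\w)\phi)\big)\,\ell(\w)\,d\mu(\w,\w').
\]
If the delay does not depend on the state, then $\ell=0$ and $DR_\mu=\bar L$,
as in the classical theory.

\begin{teor}\label{4.teo}
Suppose that Hypotheses~\ref{4.hipos} hold, that $\ep_k\to0$ and that
$\mu_{\ep_k}\to\mu$. Consider \eqref{3.eq} for $\ep=\ep_k$ and arbitrary
$\w=\w_k$, in the variable $z$ given by \eqref{4.change}.
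\begin{itemize}
\item[\rm(i)] Let $z^k$ be solutions whose initial data are bounded in $W$ and
converge in $C$ to $\phi$. On any interval $[0,T]$ they are defined for large
$k$ and converge uniformly to the solution of \eqref{4.corr} with initial
datum $\phi$.
\item[\rm(ii)] Let $z^*$ be an equilibrium of \eqref{4.corr} such that
$L=DR_\mu(z^*)$ is noncritical. There is $\rho>0$ such that, for large $k$,
exactly one response $\psi_k$ satisfies
$\n{\psi_k/\ep_k-h-z^*}_\infty\le\rho$. Moreover,
\[
 \lim_{k\to\infty}\n{\psi_k/\ep_k-h-z^*}_\infty=0,\qquad
 \lim_{k\to\infty}\lambda_{\psi_k}=\lambda(L).
\]
For large $k$, $\psi_k$ is exponentially stable if $\lambda(L)<0$ and unstable
if $\lambda(L)>0$.
\item[\rm(iii)] Suppose that $\bar L$ is hyperbolic. There are $\delta,R>0$
such that, for large $k$, every solution on $\R$ with $\n{y}_\infty\le\delta$
satisfies $\n{z}_{W(\R)}\le R$. Any sequence $z^k$ of such solutions has a
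subsequence converging uniformly on compact sets to a bounded solution of
\eqref{4.corr} on $\R$.
\item[\rm(iv)] In the situation of {\rm(iii)}, suppose also that the base is
periodic and that $0$ is not a root of $DR_\mu(z^*)$ for any equilibrium $z^*$.
Then, for large $k$, {\rm(ii)} gives a bijection between the finitely many
equilibria of \eqref{4.corr} and the responses with $\n{\psi}_\infty\le\delta$.
\end{itemize}
\end{teor}

The proof requires two lemmas, stated under the hypotheses of the theorem and
with $\ep=\ep_k$.

\begin{lema}\label{4.lem1}
If $X$ is a Banach space and $\Psi\in C(\W\times\W,X)$, then
\[
 \lim_{k\to\infty}\Big\|\Psi(\w^t,S_\ep(\w^t))-\int\Psi\,d\mu\Big\|_*=0
 \quad\text{uniformly in }\w.
\]
\end{lema}
\begin{proof}
Since $\int\Psi\,d\mu_\ep\to\int\Psi\,d\mu$, we can replace $\mu$ by $\mu_\ep$.
If the base is periodic, the function inside the norm is then $P\ep$-periodic
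with zero mean, so the norm is at most $2P\ep\n{\Psi}_\infty$. Suppose that
$\tau_0$ is constant. The translates of $h$ are equicontinuous, and hence so
are the maps $H_\ep\colon\W\to C$ and $S_\ep\colon\W\to\W$. The functions
$\w\mapsto\Psi(\w,S_\ep(\w))$ therefore form a relatively compact set, and
\eqref{2.mean} applies.
\end{proof}

\begin{lema}\label{4.lem2}
Let $y$ and $z$ be functions on $I_r$ related by \eqref{4.change}, and fix
$R>0$. As $k\to\infty$, uniformly in $\w$, $I$ and $z$,
\begin{align}
 &\w^{\,t-\tau(\w^t,y_t)}=S_\ep(\w^t)\pu\big(-\ell(\w^t)z_t+o(1)\big)
 &&\text{if }\n{z_t}_C\le R,\label{4.phase}\\
 &\big\|\ep^{-1}\big(\mF_y(t)-f(\w^t)\big)-R_\mu(z_t)\big\|_{*,I}\to0
 &&\text{if }\n{z}_{W(I_r)}\le R.\label{4.weak}
\end{align}
\end{lema}
\begin{proof}
We have $y_t=\ep\,(H_\ep(\w^t)+z_t)$, and hence
\[
 \tau(\w^t,y_t)=\tau_0(\w^t)+\ep\,\ell(\w^t)\big(H_\ep(\w^t)+z_t\big)+o(\ep).
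\]
This is \eqref{4.phase}. If $\n{z}_{W(I_r)}\le R$, then also
$z(t-\tau(\w^t,y_t))=z(t-\tau_0(\w^t))+o(1)$. By H1,
$\ep^{-1}(\mF_y(t)-f(\w^t))=\Phi(\w^t,S_\ep(\w^t),z_t)+o(1)$, where
\[
 \Phi(\w,\w',\phi)=A(\w)\big(h(\w)+\phi(0)\big)
 +B(\w)\big(h(\w'\pu(-\ell(\w)\phi))+\phi(-\tau_0(\w))\big).
\]
The map $\Phi$ is continuous and uniformly Lipschitz in $\phi$, and its
$\mu$-integral is $R_\mu(\phi)$. Lemmas~\ref{4.lem1} and~\ref{2.lem1}(ii)
prove \eqref{4.weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{4.teo}]
Equation \eqref{3.eq} reads $\dot z=\ep^{-1}(\mF_y(t)-f(\w^t))$. By
\eqref{3.bound},
\begin{equation}\label{4.dz}
 |\dot z(t)|\le M\,(\n{h}_\infty+\n{z_t}_C)\qquad\text{as long as }\n{y_t}_C\le1.
\end{equation}
\par
(i) By \eqref{4.dz} and the Gronwall lemma, for large $k$ the solutions $z^k$
exist on $[0,T]$ and are bounded in $W([-r,T])$. Since $R_\mu$ is Lipschitz,
\eqref{4.weak} and the Gronwall lemma give the convergence.
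\smallskip\par
(ii) Fix $\gamma>0$, and let $\eta$, $\delta_0$ and $K$ be given by
Proposition~\ref{3.prop} for $\Gamma^0=\bar L-L$. We apply it with
$\delta=\delta_0$, $\psi_0=\ep(h+z^*)$ and radius $\ep\rho$. Since
$\dot y^0=f(\w^t)$, condition (a) holds for large $k$. Since $R_\mu(z^*)=0$,
\eqref{4.weak} gives $d=o(\ep)$, and hence (b). If $|z-z^*|\le\rho$, then
\eqref{4.phase} shows that $\Gamma_y(t)$ differs from
\[
 B(\w^t)\,f\big(S_\ep(\w^t)\pu(-\ell(\w^t)z^*)\big)\,\ell(\w^t)
\]
by at most $\eta/2$, provided that $\rho=\rho(\gamma)$ is small and $k$ is
large. So (c) follows from Lemma~\ref{4.lem1}. We obtain a response with
$\n{\psi_k-\psi_0}_\infty=o(\ep_k)$ and
$|\lambda_{\psi_k}-\lambda(L)|\le\gamma$. By uniqueness, the responses obtained
for two values of $\gamma$ agree for large $k$. All the assertions follow, the
exponential stability by \cite[Theorem~5.2]{mano}.
\smallskip\par
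(iii) For such a solution, $\n{z}_{W(\R)}\le M(\n{h}_\infty+\n{z}_\infty)<\infty$
by \eqref{4.dz}. By H1 and H2, as $\delta\to0$,
\[
 \dot z(t)=A(\w^t)z(t)+B(\w^t)z(t-\tau_0(\w^t))+O(1)+o(1)\,\n{z}_{W(\R)},
\]
where $O(1)$ collects the terms containing $h$. Now \eqref{3.Lbar} and
Lemma~\ref{2.lem2} for $\bar L$ give
$\n{z}_\infty\le O(1)+o(1)\n{z}_{W(\R)}$ as $(\ep,\delta)\to0$. The two
inequalities provide $\delta$ and $R$. The second assertion follows from the
Arzel\`a--Ascoli theorem and \eqref{4.weak}.
\smallskip\par
(iv) The functional $R_\mu-\bar L$ is bounded and $\bar L$ is invertible on
constants. So the equilibria form a compact set, and they are isolated. If the
functions $z^k$ of (iii) come from responses, their periods tend to zero. Hence
a subsequence converges uniformly on $\R$ to a constant solution of
\eqref{4.corr}. The uniqueness in (ii) completes the proof.
\end{proof}

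We say that the forcing is {\em additive\/} if $F(\w,x,w)=F_0(x,w)+f(\w)$ and
$\tau$ does not depend on $\w$. Then $A$, $B$, $\tau_0$ and $\ell$ are constant.
The Fourier transform of the measure representing $\ell$ is the complex row
vector $\widehat\ell(\nu)$ given by
$\widehat\ell(\nu)v=\ell(s\mapsto e^{i\nu s}v)$.
\par
Let $\W=\R/2\pi\Z$, $f(s)=a\,v\cos s$ and $h(s)=a\,v\sin s$, with $a\in\R$ and
$v\in\R^n$. Suppose that $\widehat\ell(1/\ep_k)v\to\beta e^{i\varphi}$ with
$\beta$ real, and that $\tau_0/\ep_k+\varphi\to\theta$ modulo $2\pi$. Then
$S_{\ep_k}(s-\varphi)\to s-a\beta\sin s-\theta$ uniformly. The mean of
$e^{i(s-x\sin s)}$ is $J_1(x)$, so \eqref{4.corr} becomes
\begin{equation}\label{4.bessel}
 \dot z(t)=Az(t)+Bz(t-\tau_0)-aJ_1(a\beta)\,\sin(\ell z_t+\theta)\,Bv.
\end{equation}
If $\beta\ne0$, the coefficient $aJ_1(a\beta)$ is an unbounded function of $a$,
since $J_1(x)$ oscillates with amplitude of order $|x|^{-1/2}$.

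\begin{nota}
For \eqref{1.ex}, with the delay cut off away from $y=0$, we obtain
\eqref{1.exlim}. Take $a=2$, so that $\kappa=2J_1(2)=1.15\ldots$ The
characteristic equation at an equilibrium is $\lambda+e^{-\lambda}=g$, with
$g=\kappa\cos(z^*+\theta)$. Its roots in the closed right half-plane are real.
There is none if $g<1$, and there is a positive one if $g>1$. For $\theta=\pi$
the only equilibrium is $0$, with $g<1$. For $\theta=0$ the equilibria are $0$,
with $g>1$, and two points $\pm z^*$, with $g=z^*\cot z^*<1$. So, for large
$k$, there is exactly one small response if $1/\ep=(2k+1)\pi$, and it is
exponentially stable. If $1/\ep=2k\pi$ there are exactly three, two
exponentially stable and one unstable.
\end{nota}

The next result makes no assumption on the stability of the unforced equation.

\begin{coro}\label{4.coro}
Suppose that $n=1$, the forcing is additive, $\ell\phi=c\,\phi(0)$ and
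$Bc\ne0$. For every integer $N\ge1$ there is $a\in\R$ such that, for
$f(s)=a\cos s$ and every small $\ep$, there are at least $N$ responses of size
$O(\ep)$ with $\lambda_\psi<-N$, and at least $N$ with $\lambda_\psi>N$.
\end{coro}
\begin{proof}
Use \eqref{4.bessel} with $v=1$ and $\beta=c$, and put $\kappa=aJ_1(ac)Bc$ and
$u=cz$. The equilibria solve $(A+B)u=\kappa\sin(u+\theta)$. If $|\kappa|$ is
large, then for every $\theta\in[0,2\pi]$ there is one in each interval
$|u+\theta-j\pi|\le\pi/6$, $1\le j\le2N$. The characteristic equation there is
$\lambda=g+Be^{-\lambda\tau_0}$, where $g=A-\kappa\cos(u+\theta)$ is large, with
a sign that alternates with $j$. In particular $0$ is not a root. If
$g<-N-|B|e^{N\tau_0}$, no root has real part at least $-N$. If $g>N+|B|$, there
is a real root greater than $N$. Every sequence $\ep\to0$ has a subsequence
along which $\tau_0/\ep$ converges modulo $2\pi$, so Theorem~\ref{4.teo}(ii)
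proves the assertion for all small $\ep$.
\end{proof}

With other waveforms the nonlinearity in the corrected equation is essentially
arbitrary.

\begin{teor}\label{4.feedback}
Suppose that the forcing is additive and that $\ell\phi=\pe{c}{\phi(-r_0)}$, with
$c\ne0$ and $r_0\in[0,r]$. Given $\Psi\in C^1([-R,R],\R^n)$ and $\eta>0$, there
is a smooth input $f$, of zero mean and some period $P$, with the following
property. Along any sequence $\ep_k\to0$ with $(\tau_0-r_0)/\ep_k\in P\Z$, the
corrected equation is
\[
 \dot z(t)=Az(t)+Bz(t-\tau_0)+\Psi_1\big(\pe{c}{z(t-r_0)}\big),
\]
where $\n{\Psi_1-B\Psi}_{C^1([-R,R])}<\eta$.
\end{teor}
\begin{proof}
Along such a sequence, the second marginal of $\mu_\ep$ is the image of $m$
under $S(s)=s-\pe{c}{h(s)}$. So the corrected equation has the stated form, with
\[
 \Psi_1(u)=A\int h\,dm+\frac1P\,B\int_{\R/P\Z}h(S(s)-u)\,ds.
\]
We take for $h$ a sawtooth which keeps $S$ constant most of the time. We may
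assume that $\Psi$ is smooth. Let $e=c/|c|^2$, and let $\wit\Psi$ be smooth,
supported in $I=[-R-1,R+1]$, and equal to $\Psi(-s)-se$ on $[-R,R]$. Let
$\vartheta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on
$[1,\infty)$, with $\vartheta'>0$ on $(-1,1)$. For large $P$, the formula
\[
 h(s)=\big(s-P\,\vartheta(P(s-P/2))\big)\,e+\wit\Psi(s),\qquad-P/4\le s\le3P/4,
\]
defines a smooth $P$-periodic function. We put $f=h'$ and
$J=[P/2-1/P,\,P/2+1/P]$. We have $h=O(P)$ and $h'=O(P^2)$, and $h'=O(1)$
outside $J+P\Z$. The mean of $h$ is $O(1/P)$.
\par
Let $|u|\le R$ and $s\in[-P/4,3P/4]$. If $s\notin I\cup J$, then $S(s)\in P\Z$
and $h(S(s)-u)=\Psi(u)$. On $I$, both $h(S(s)-u)$ and $h'(S(s)-u)$ are bounded
independently of $P$. The integral of $|h(S(s)-u)|$ over $J$ is $O(1)$.
Finally, on $J$ the function $S$ increases from $0$ to $P$, and $S'$ is bounded
below by a constant times $P^2$ where $P/4\le S\le3P/4$. Hence the set of
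$s\in J$ with $S(s)-u\in J+P\Z$ has measure $O(P^{-3})$, and the integral of
$|h'(S(s)-u)|$ over $J$ is $O(1/P)$. Altogether,
$\n{\Psi_1-B\Psi}_{C^1([-R,R])}=O(1/P)$.
\end{proof}

If $r_0=\tau_0$ there is no restriction on $\ep$. For instance, by the choice
of $f$ alone, the corrected equation of $\dot y(t)=-y(t-1-y(t-1))+f(t/\ep)$
approximates any given equation $\dot z(t)=g(z(t-1))$ with $g\in C^1$, on any
bounded range of~$z$.

\section{Recovering the classical theorem}\label{sec5}
In this section Hypotheses~\ref{4.hipos} are dropped, and $\bar L$ is assumed
to be hyperbolic. The classical conclusion is the following property.
\begin{itemize}
\item[(B)] There is $\delta_1>0$ such that, for small $\ep$ and every $\w$,
equation \eqref{3.eq} has exactly one solution on $\R$ with
$\n{y}_\infty\le\delta_1$. It is given by a response $\psi_\ep$, and
$\n{\psi_\ep}_\infty\to0$ and $\lambda_{\psi_\ep}\to\lambda(\bar L)$ as
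$\ep\to0$.
\end{itemize}
We say that $\ell$ is a {\em Rajchman measure\/} if $\widehat\ell(\nu)\to0$ as
$|\nu|\to\infty$. Absolutely continuous measures have this property, and
measures with atoms do not. We denote by $C_0(\W,\R^n)$ the space of continuous
maps with zero mean.

\begin{teor}\label{5.teo}
Suppose that $\bar L$ is hyperbolic. Property {\rm(B)} holds in each of the
following cases.
\begin{itemize}
\item[\rm(1)] The derivative
$\partial\tau(\w,\phi)=(d/dt)\,\tau(\w\pu t,\phi)|_{t=0}$ exists and is
continuous on $\W\times C$, and $\partial\tau(\w,0)\ne0$ for $m$-almost
every~$\w$.
\item[\rm(2)] The forcing is additive and $\ell$ is a Rajchman measure.
\item[\rm(3)] The forcing is additive, $\ell\phi=\pe{c}{\phi(-r_0)}$ with
$c\ne0$, the base is aperiodic, and $f$ belongs to a certain residual subset of
$C_0(\W,\R^n)$, which depends only on the base and on~$c$.
\end{itemize}
\end{teor}

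Case (1) is a state-dependent counterpart of the averaging of rapidly varying
delays of Michiels {\em et al.}~\cite{mivn}. The residual set in (3) is given
by the next lemma. Its proof uses approximation by coboundaries, a standard
method in the study of generic group extensions; see Jones and
Parry~\cite{jopa}. For $T>0$ we define
\[
 D_T(f):=\sup_{\w,\w'\in\W}\Big|\frac1T\int_0^T
 f\Big(\w'\pu\Big(u-\int_0^u\pe{c}{f(\w\pu s)}\,ds\Big)\Big)\,du\Big|.
\]

\begin{lema}\label{5.lem}
If the base is aperiodic and $c\ne0$, then $\inf_{T>0}D_T(f)=0$ for every $f$
in a residual subset of $C_0(\W,\R^n)$.
\end{lema}
\begin{proof}
Each $D_T$ is continuous, so $\{f:\inf_TD_T(f)<\eta\}$ is open for $\eta>0$. It
suffices to show that it is dense. Let $f_0=\sum a_\chi\chi$ be a real
trigonometric polynomial of zero mean, and let $h_0$ be its primitive along the
flow with zero mean. For $N>0$ and a nontrivial character $\chi_1$, let
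$h_1=N|c|^{-2}(\im\chi_1)\,c$, and let $f_1$ be its derivative along the flow.
Thus $\n{f_1}_\infty\le N|\nu_{\chi_1}|/|c|$.
\par
Put $f=f_0+f_1$ and $h=h_0+h_1$. The inner integral in $D_T(f)$ equals
$\pe{c}{h(\w\pu u)-h(\w)}$. So, up to a constant factor of modulus one, the
value of $\chi$ at the point where $f$ is evaluated is
$\chi(\w\pu u)\,e^{-i\nu_\chi\pe{c}{h(\w\pu u)}}$. Therefore
\[
 \limsup_{T\to\infty}D_T(f)\le\n{f_1}_\infty+\sum_\chi|a_\chi|\,
 \Big|\int_\W\chi\,e^{-i\nu_\chi\pe{c}{h_0}}\,e^{-i\nu_\chi N\im\chi_1}\,dm\Big|.
\]
The function $\chi\,e^{-i\nu_\chi\pe{c}{h_0}}$ has absolutely summable Fourier
coefficients. The other factor equals $\sum_jJ_j(-\nu_\chi N)\,\chi_1^j$, the
characters $\chi_1^j$ are distinct, and $|J_j(x)|\le|x|^{-1/3}$ for all
$j\in\Z$ (see \cite{land}). Hence the sum is $O(N^{-1/3})$, uniformly in
$\chi_1$. We choose first $N$ large, and then $\chi_1$ with $N|\nu_{\chi_1}|$
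small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{5.teo}]
We claim that, in the three cases,
\begin{equation}\label{5.claim}
 \n{\Gamma_y}_{*,I}\to0\qquad\text{as }(\ep,\delta)\to0,
\end{equation}
uniformly in $\w$, $I$ and the $\delta$-admissible function $y$. Assume this
for the moment. Given $\gamma>0$, we apply Proposition~\ref{3.prop} with
$\Gamma^0=0$, a small fixed $\delta$, $\rho=\delta/(2K)$ and
$y^0=\mG(f(\w^t))$. By H3, \eqref{2.mean} and Lemma~\ref{2.lem2},
$\n{y^0}_\infty\to0$ as $\ep\to0$. Since $\dot y^0-f(\w^t)=\bar Ly^0_t$,
\eqref{3.bound} shows that (a) and (b) hold for small $\ep$, with $d\to0$.
Condition (c) is \eqref{5.claim}. As in Theorem~\ref{4.teo}, the responses for
different values of $\gamma$ agree for small $\ep$, and (B) follows.
\par
To prove \eqref{5.claim}, let $\Gamma^\sigma(t)$ be the mean of $\Gamma_y$ over
$[t,t+\sigma]$. If $b-a\ge\sigma$, then $\int_a^b\Gamma_y$ and
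$\int_a^{b-\sigma}\Gamma^\sigma$ differ by at most
$\sigma\n{\Gamma_y}_\infty$. So it suffices to estimate $\Gamma^\sigma$ for
some $\sigma$ tending to zero. The function
\[
 E(T)=\max_{\w\in\W}\Big|\int_0^1f(\w\pu(Tu))\,du\Big|
\]
is bounded and continuous, and tends to $0$ as $|T|\to\infty$. We fix $T>0$ and
write $s(t)=t-\tau(\w^t,y_t)$. Below, $u\in[0,T]$, the error terms refer to
$(\ep,\delta)\to0$, and $K_2=\n{B}_\infty\n{\ell}_\infty$.
\par
In case (1) take $\sigma=\ep^2T$. Since $\w^{t+\ep^2u}=\w^t\pu(\ep u)$ and
$\n{y_{t+\ep^2u}-y_t}_C=O(\ep^2)$,
\[
 \big(s(t+\ep^2u)-s(t)\big)/\ep=-u\,\partial\tau(\w^t,0)+o(1).
\]
Thus $\n{\Gamma^\sigma(t)}\le K_2E(T\,\partial\tau(\w^t,0))+o(1)$. By
\eqref{2.mean}, the upper limit in \eqref{5.claim} is at most
$K_2\int E(T\,\partial\tau(\w,0))\,dm$. This tends to zero as $T\to\infty$, by
dominated convergence.
\par
In cases (2) and (3) take $\sigma=\ep T$, and put
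$g_\ep(\w)=\ell(s\mapsto f(\w\pu(s/\ep)))$. By admissibility,
\[
 \tau(y_{t+\ep u})-\tau(y_t)=\ell(y_{t+\ep u}-y_t)+o(\ep)
 =\ep\int_0^ug_\ep(\w^t\pu v)\,dv+o(\ep),
\]
so that
\[
 \big(s(t+\ep u)-s(t)\big)/\ep=u-\int_0^ug_\ep(\w^t\pu v)\,dv+o(1).
\]
In case (2), $g_\ep\to0$ uniformly. This is clear if $f$ is a trigonometric
polynomial of zero mean, and follows in general by approximation. Hence
$\n{\Gamma^\sigma(t)}\le K_2E(T)+o(1)$. In case (3),
$g_\ep(\w^t\pu v)=\pe{c}{f(\w^{t-r_0}\pu v)}$, and hence
$\n{\Gamma^\sigma(t)}\le K_2D_T(f)+o(1)$. Both bounds are arbitrarily small for
a suitable $T$, the second one by Lemma~\ref{5.lem}.
\end{proof}

The condition in case (2) is sharp. For $n=1$, the nondegeneracy assumed below
means that $B\ne0$ and that $\ell$ does not vanish on constants.

\begin{teor}\label{5.teo2}
Fix $F_0$ and $\tau$ as in the definition of additive forcing. Suppose that
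$\bar L$ is hyperbolic and that $\ell((A+B)^{-1}Bv)\ne0$ for some $v\in\R^n$.
The following statements are equivalent:
\begin{itemize}
\item[\rm(1)] $\ell$ is a Rajchman measure.
\item[\rm(2)] Property {\rm(B)} holds for every base and every
$f\in C_0(\W,\R^n)$.
\item[\rm(3)] Property {\rm(B)} holds for every input $f(s)=v\cos s$ with
$v\in\R^n$.
\end{itemize}
\end{teor}
\begin{proof}
By Theorem~\ref{5.teo} it only remains to prove that (3) fails if (1) does.
Take $\ep_k\to0$ such that $\widehat\ell(1/\ep_k)$ has a nonzero limit and
$\tau_0/\ep_k$ converges modulo $2\pi$. Two proper subspaces do not cover
$\R^n$, so there is $v$ for which $\beta\ne0$ in \eqref{4.bessel} and
$g=\ell((A+B)^{-1}Bv)\ne0$. Put $\kappa=aJ_1(a\beta)\,g$. The map
$z\mapsto u=\ell z$ is a bijection from the equilibria of \eqref{4.bessel} onto
the solutions of $u=\kappa\sin(u+\theta)$. At an equilibrium, the restriction of
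$DR_\mu$ to constants has determinant $\det(A+B)\,(1-\kappa\cos(u+\theta))$. As
in Corollary~\ref{4.coro}, a suitable $a$ gives as many equilibria as we wish
at which this determinant is nonzero. By Theorem~\ref{4.teo}(ii), they produce
distinct responses of size $O(\ep_k)$ for the input $a\,v\cos s$.
\end{proof}

\section{Arbitrary dynamics and absence of almost periodic solutions}\label{sec6}
The examples of this section have $F$ affine in its last two arguments, so that
the delay is their only nonlinearity. They contain a scalar component $\zeta$
which solves $\dot\zeta=-\zeta+\cos(t/\ep)$. Every solution of this equation
converges exponentially to
\[
 \zeta_\ep(t)=\frac{\ep}{1+\ep^2}\,\big(\sin(t/\ep)+\ep\cos(t/\ep)\big),
\]
which is the only one bounded on $\R$. The first result concerns the system
\begin{equation}\label{6.sys}
\begin{split}
 \dot\zeta(t)&=-\zeta(t)+\cos(t/\ep),\\
 \dot x(t)&=-x(t)+b(t/\ep)\,\zeta\big(t-1-\tfrac12\sin(2\pe{c(t/\ep)}{x(t)})\big),
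\end{split}
\end{equation}
with $x\in\R^d$. On the attracting invariant set $\zeta=\zeta_\ep$ it is an
ordinary differential equation for $x$.

\begin{teor}\label{6.teo1}
Let $g$ be a smooth vector field on $\R^d$ with compact support, $l\ge1$ an
integer, and $R,\eta>0$. There are smooth $2\pi$-periodic maps
$b,c\colon\R\to\R^d$ such that the averaged equation of \eqref{6.sys} is
$\dot\zeta=-\zeta$, $\dot x=-x$, and such that the following holds for every
small $\ep$. There is $z_\ep\in\R^d$ such that, on the set $\zeta=\zeta_\ep$
and in the coordinate $z=x/\ep-z_\ep$, the solution map from time $t_0$ to time
$t_0+t$ is $\eta$-close in $C^l(\{|z|\le R\})$ to the time-$t$ map of $g$, for
all $t_0\in\R$ and $t\in[0,1]$.
\end{teor}

\begin{teor}\label{6.teo2}
There is a smooth almost periodic equation \eqref{1.eq} in $\R^7$, satisfying
{\rm H1--H3}, with the following properties. Its averaged equation is a linear
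autonomous ordinary differential equation whose only eigenvalue is $-1$. And,
for a sequence of values of $\ep$ tending to zero, it has no almost periodic
solution.
\end{teor}

No restriction is placed in Theorem~\ref{6.teo2} on the size or the frequencies
of the solution. Almost periodic equations with bounded solutions and without
almost periodic ones are classical: see Fink and Frederickson~\cite{fifr} and
Johnson~\cite{john}. The point here is that this happens in the situation where
Bogolyubov's theorem would guarantee existence. We need two lemmas.

\begin{lema}\label{6.lem1}
Let $Q(z)=\sum_jq_j\,e^{-i\pe{c_j}{z}}$ be a finite sum, with $q_j\in\mathbb C^d$
and $c_j\in\R^{d'}$. There are smooth $2\pi$-periodic maps $b\colon\R\to\R^d$
and $c\colon\R\to\R^{d'}$ such that $\int_0^{2\pi}b(s)\,\varphi(c(s))\,ds=0$
for every scalar function $\varphi$, and
\[
 \frac1{2\pi}\int_0^{2\pi}b(s)\sin\big(s-\theta-\pe{c(s)}{z}\big)\,ds
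 =\im\big(e^{-i\theta}Q(z)\big)\qquad\text{for all }\theta\text{ and }z.
\]
\end{lema}
\begin{proof}
Take disjoint closed intervals $I_j\subset(0,2\pi)$ and let $c=c_j$ on $I_j$.
The functions $1$, $\cos s$ and $\sin s$ are linearly independent on each
$I_j$. So there is a smooth $b$, supported in the union of these intervals,
with $\int_{I_j}b=0$ and $\int_{I_j}b(s)\,e^{is}\,ds=2\pi q_j$.
\end{proof}

\begin{lema}\label{6.lem2}
If $\alpha/\pi$ is irrational, no real almost periodic sequence $(u_j)$ satisfies
\begin{equation}\label{6.rec}
 |u_{j+1}-20\cos(u_j+40\sin j\alpha)|\le1/2\qquad\text{for all }j\in\Z.
\end{equation}
\end{lema}
\begin{proof}
Suppose that there is one. Approximating it uniformly within $1/42$, we obtain
a real finite sum $u_j=\sum_pa_pe^{i\beta_pj}$ which satisfies \eqref{6.rec}
with $1$ in place of $1/2$. Let $\Theta\colon\R\to\R$ be $\mathbb Q$-linear,
with $\Theta(\pi)=0$ and $\Theta(\alpha)=1$, and put
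\[
 u_j(s)=\sum_pa_p\,e^{i(\beta_pj+\Theta(\beta_p)s)}.
\]
Every integer relation $\sum n_p\beta_p+n_0\alpha\in2\pi\Z$ implies
$\sum n_p\Theta(\beta_p)+n_0=0$. By Kronecker's theorem, for each $s\in\R$ there
are integers $k_\nu$ such that, modulo $2\pi$, $k_\nu\alpha\to s$ and
$k_\nu\beta_p\to\Theta(\beta_p)s$ for all $p$. Hence the functions $u_j(s)$ are
real, and
\[
 |u_{j+1}(s)-20\cos v_j(s)|\le1,\qquad v_j(s):=u_j(s)+40\sin(j\alpha+s).
\]
In particular $|u_j(s)|\le21$. These functions have a common Lipschitz constant.
\par
If $v_j$ takes consecutive multiples of $\pi$ at the ends of an interval, then
the values of $u_{j+1}$ at those ends differ by at least $38$. Between $-\pi/2$
and $\pi/2$, $v_0$ increases by at least $80-42>12\pi$. So there are $11$ such
intervals with disjoint interiors, and one of them has length less than $0.3$.
Suppose now that $u_j$ changes by at least $38$ on an interval of length
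$\sigma<0.3$. Then $v_j$ changes there by at least $38-12>3\pi$, so $u_{j+1}$
changes by at least $38$ on each of two subintervals with disjoint interiors.
One of them has length at most $\sigma/2$. By induction, this contradicts the
common Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{6.teo1}]
Let $b$ and $c$ be given by Lemma~\ref{6.lem1} for a sum $Q$ to be chosen. By
the first assertion of that lemma, the delayed term of \eqref{6.sys} has zero
average. For $\zeta=\zeta_\ep$ and $\theta=1/\ep$, the function $w=x/\ep$ solves
\[
 \dot w=-w+b(t/\ep)\sin\big(t/\ep-\theta-\pe{c(t/\ep)}{w}\big)+O(\ep),
\]
with the error measured in $C^{l+1}$ with respect to $w$ on bounded sets. The
usual periodic change of variables, $O(\ep)$-close to the identity, turns this
ordinary equation into $\dot w=X_\theta(w)+O(\ep)$, uniformly in $\theta$, where
$X_\theta(w)=-w+\im(e^{-i\theta}Q(w))$.
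\par
Enlarge $R$ so that $g$ is supported in $\{|z|<R\}$. For $1\le j\le N$ put
$\theta_j=2\pi j/N$ and $z_j=(5Rj,0,\ldots,0)$. The balls $|w-z_j|\le2R$ are
disjoint. So there is a trigonometric polynomial $Q$ which on the $j$-th ball is
$(1/N)$-close in $C^{l+1}$ to $ie^{i\theta_j}(w+g(w-z_j))$, for every $j$. Given
$\ep$, choose $j$ with $|\theta-\theta_j|\le\pi/N$ modulo $2\pi$, and put
$z_\ep=z_j$. Since $|z_j|=O(N)$ and $1-\cos(\theta-\theta_j)=O(N^{-2})$,
\[
 X_\theta(z_j+z)=-(z_j+z)+\cos(\theta-\theta_j)\,(z_j+z+g(z))+O(1/N)=g(z)+O(1/N)
\]
in $C^{l+1}(\{|z|\le2R\})$. It remains to take $N$ large and then $\ep$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{6.teo2}]
We first construct a planar system whose approximate solutions satisfy
\eqref{6.rec}. Put $\alpha=10^{-4}$, $T=10\pi$, $\nu_1=1/5$, $\nu_2=\alpha/T$ and
$\xi^*(t)=(\sin\nu_1t,\sin\nu_2t)$. Let $\Lambda\colon\R\to[-20,20]$ be the
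periodic triangular wave with $\Lambda(u)=u$ on $[-20,20]$. Let
$a_\pm\colon\R\to[0,1]$ be continuous periodic functions equal to
$\max\{\pm u,0\}$ on $[-1,1]$. Define $G\colon\R^2\times\R^2\to[-20,20]^2$ by
\begin{align*}
 G_1(\xi,z)&=(1-a_-(\xi_1))\,\Lambda(z_1)+20\,a_-(\xi_1)\cos(z_2+40\xi_2),\\
 G_2(\xi,z)&=(1-a_+(\xi_1))\,\Lambda(z_2)+a_+(\xi_1)\,\Lambda(z_1).
\end{align*}
In this proof, numerical subscripts on vectors denote components. Let $z$ be a
bounded $C^1$ function on $\R$, with bounded derivative, such that
\begin{equation}\label{6.pseudo}
 \n{\dot z+z-G(\xi^*,z)}_*\le2\eta.
\end{equation}
We claim that $u_j=z_1(jT)$ satisfies \eqref{6.rec} if $\eta$ is smaller than an
absolute constant.
\par
By Lemma~\ref{2.lem2} for $L\phi=-\phi(0)$, we have
$z(t)=\int_{-\infty}^te^{s-t}G(\xi^*(s),z(s))\,ds+O(\eta)$. Thus
$|z_p|\le20+O(\eta)\le21$ and $\Lambda(z_p)=z_p+O(\eta)$ for $p=1,2$. By the
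Gronwall lemma, on $[jT,(j+1)T]$ the function $z$ is $O(\eta)$-close to the
solution $Z$ of
\[
 \dot Z_1=a_-(\xi_1^*)\,\big(20\cos(Z_2+40\xi_2^*)-Z_1\big),\qquad
 \dot Z_2=a_+(\xi_1^*)\,(Z_1-Z_2)
\]
with $Z(jT)=z(jT)$. On the first half of the interval, $a_-(\xi_1^*)=0$ and
$a_+(\xi_1^*)$ has integral $10$. So $Z_1=u_j$ there, and
$|Z_2-u_j|\le42e^{-10}$ at the midpoint. On the second half, $Z_2$ is constant,
$a_-(\xi_1^*)$ has integral $10$, and $|\xi_2^*-\sin j\alpha|\le\alpha$.
Consequently,
\[
 |Z_1((j+1)T)-20\cos(u_j+40\sin j\alpha)|
 \le41e^{-10}+20\,(42e^{-10}+40\alpha)<1/4.
\]
This proves the claim. We fix $\eta$ accordingly.
\par
The map $G$ is a finite sum of products of continuous periodic functions of
linear forms. Hence there is a real trigonometric polynomial $\wit G$ with
$|\wit G-G|\le\eta$ on $\R^4$. Let $b$ and $c$ be given by Lemma~\ref{6.lem1}
for $Q=i\wit G$. For an integer $N\ge2$ put
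\[
 \ep_k=\frac1{2\pi N^k},\qquad q=\ddot\xi^*+2\dot\xi^*+\xi^*,\qquad
 p(s)=\sum_{j\ge1}\ep_j\,q(\ep_js).
\]
The function $p$ is smooth and almost periodic, with zero mean. Our equation,
for $(\zeta,w,\xi,x)\in\R\times\R^2\times\R^2\times\R^2$, is
\begin{gather*}
 \dot\zeta=-\zeta+\cos(t/\ep),\qquad\dot w=-w+p(t/\ep),\qquad\dot\xi=-\xi+w,\\
 \dot x(t)=-x(t)+b(t/\ep)\,
 \zeta\big(t-1-\tfrac12\sin(2\pe{c(t/\ep)}{(\xi(t),x(t))})\big).
\end{gather*}
It satisfies H1--H3 over the hull of $(e^{is},p(s))$. Its average is
$\dot\zeta=-\zeta$, $\dot w=-w$, $\dot\xi=-\xi+w$, $\dot x=-x$.
\par
Let $\ep=\ep_k$ with $k\ge1$, and consider a solution bounded on $\R$. Then
$\zeta=\zeta_\ep$, and $\xi/\ep$ is the bounded solution of
\[
 (1+d/dt)^2(\xi/\ep)=\sum_{j\ge1}\sigma_j\,q(\sigma_jt),\qquad\sigma_j=N^{k-j}.
\]
The term $j=k$ contributes $\xi^*$. The term $j$ contributes sinusoids of
amplitudes $\sigma_j(1+\nu^2)/(1+\sigma_j^2\nu^2)$ with $\nu=\nu_1,\nu_2$, and
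these are $O(N^{-|k-j|})$. Hence $\xi/\ep=\xi^*+O(1/N)$, uniformly in $k$
and~$t$. Since $|\zeta_\ep|\le\ep$, the function $z=x/\ep$ satisfies
$\n{z}_{W(\R)}\le2\n{b}_\infty$. As $1/\ep\in2\pi\Z$ and $\ep<1/N$, it follows
that
\[
 \dot z=-z+b(t/\ep)\sin\big(t/\ep-\pe{c(t/\ep)}{(\xi^*,z)}\big)+O(1/N).
\]
By \eqref{2.mean} and Lemmas~\ref{6.lem1} and~\ref{2.lem1}(ii), if $N$ is large
then $\n{\dot z+z-\wit G(\xi^*,z)}_*\le\eta$, for all $k\ge1$ and all such
solutions. So \eqref{6.pseudo} holds. By the claim and Lemma~\ref{6.lem2}, the
sequence $z_1(jT)$ is not almost periodic, and therefore neither is the
solution.
\end{proof}

\begin{nota}
All the effects described in this paper take place at distance $O(\ep)$ from
the equilibrium. They are thus compatible with the approximation theorems on
bounded intervals, although they change the Lyapunov exponents by amounts of
order one. Two questions remain open. First, outside Hypotheses~\ref{4.hipos}
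we have only the sufficient conditions of Theorem~\ref{5.teo}, and no corrected
equation. Second, the input in Theorem~\ref{6.teo2} has frequencies accumulating
at zero. We do not know whether existence can fail for smooth quasi-periodic
equations with Diophantine frequencies. When Hypotheses~\ref{4.hipos} hold,
Theorem~\ref{4.teo}(ii) shows that such a failure would require a corrected
equation without hyperbolic equilibria.
\end{nota}

\end{document}
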